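# A short maximum-principle proof of the gradient and Hessian estimates for semilinear degenerate elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Tang and Wu proved interior gradient and Hessian estimates for the Dirichlet problem for semilinear degenerate elliptic systems, using quasi-derivatives and perturbed forward–backward SDEs. We prove their theorem by one maximum-principle argument that treats first and second derivatives together. The argument also weakens the interior hypothesis for the Hessian estimate, lowers the boundary exponents 3/4 and 7/4 to 1/2, and gives $C^{1,1/2}$ regularity up to the boundary.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a bounded $C^4$ domain. Let $b$ be a vector field and $\sigma$ a $d\times d_1$ matrix field with columns $\sigma_j$. For a scalar, vector or tensor field $V$, put
$$
V_\sigma=(\nabla V[\sigma_j])_{j\le d_1},\qquad 
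\mathcal LV=\tfrac12\sum_j\nabla^2V[\sigma_j,\sigma_j]+\nabla V[b].
$$
Square brackets contain the arguments of a multilinear form. Norms of tensors are Euclidean, and $\partial_\xi$ is the derivative along a constant vector $\xi$. We study the following problem for $u:\overline D\to\mathbb R^k$:
$$
\mathcal Lu+f(x,u,u_\sigma)=0\ \text{ in }D,\qquad u=g\ \text{ on }\partial D. \tag{1}
$$

### Hypotheses

**(A1)** We have $\sigma,b\in C^2(\mathbb R^d)$. There is $\psi\in C^4(\overline D)$ such that $\psi>0$ and $\mathcal L\psi\le-1$ in $D$, while $\psi=0$ and $|\nabla\psi|\ge1$ on $\partial D$. On $\overline D$, the $C^2$ norms of $\sigma,b$ and the $C^4$ norm of $\psi$ are at most $K_0$. We write $D_\lambda=\{x\in D:\psi(x)>\lambda\}$.

**(A2)** The functions $f$ and $g$ are Lipschitz, and
$$
|f(x,y,z)-f(x,y',z')|\le L|y-y'|+L_0|z-z'|,
$$
$$
\langle y-y',f(x,y,z)-f(x,y',z)\rangle\le-\mu|y-y'|^2,
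$$
where $\mu_0:=2\mu-L_0^2>0$.

**(A3)** We have $\psi_\sigma\ne0$ on $\partial D$. Fix $\nu\in(0,1)$ such that $|\psi_\sigma|\ge\nu$ on $\overline D\cap\{\psi\le\nu\}$.

**(A4)** There are a constant $\gamma>0$, real functions $r,M$, and a skew-symmetric $d_1\times d_1$ matrix function $Q$ of $(x,\xi)\in D\times\mathbb S^{d-1}$, such that
$$
\Sigma=\partial_\xi\sigma+r\sigma+\sigma Q,\qquad B=\partial_\xi b+2rb
$$
satisfy
$$
3|\Sigma|^2+2\langle\xi,B\rangle\le\tfrac12\mu_0-\gamma+M|\sigma^*\xi|^2 .
$$
Moreover, $K(\lambda):=\sup_{\psi\ge\lambda,\,|\xi|=1}(|r|+|M|+|Q|)$ is finite for every $\lambda>0$.

### The probabilistic solution

Let $dX=\sigma(X)\,dW+b(X)\,dt$ with $X_0=x\in\overline D$, and let $\tau$ be the exit time from $D$. Itô's formula gives $\mathbb E\tau\le\psi(x)$. Since $\mu_0>0$ and $g$, $f(\cdot,0,0)$ are bounded, [2, Theorem 3.4] gives a unique adapted solution of
$$
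dY=-f(X,Y,Z)\,dt+Z\,dW,\qquad Y_\tau=g(X_\tau),\qquad 
\mathbb E\!\int_0^\tau\! e^{-\mu_0t}(|Y|^2+|Z|^2)\,dt<\infty. \tag{2}
$$
The probabilistic solution of (1) is $u(x)=Y_0$. It equals $g$ on $\partial D$, where $\tau=0$.

### The theorem

Let $|g|_{0,1}$ and $|g|_{1,1}$ be the norms of $g$ in $C^{0,1}(\overline D)$ and $C^{1,1}(\overline D)$. Let $\|f\|_{0,1}$ be $\sup|f(\cdot,0,0)|$ plus the Lipschitz constant of $f$ in $x$. Let $[f]_{1,1}$ be the Lipschitz constant of the full gradient of $f$. Set
$$
A=E_1=|g|_{0,1}+\|f\|_{0,1},\qquad E_2=A+|g|_{1,1}+[f]_{1,1}(1+A^2).
$$

**Theorem.** *Assume (A1)–(A4), and let $u$ be the probabilistic solution.*

*(i) We have $u\in C^{0,1}_{\rm loc}(D)\cap C(\overline D)$. For $m=1$ and every $\xi\in\mathbb R^d$,*
$$
|\partial_\xi^mu|\le NE_m\,|\xi|^{m-1}\Big(|\xi|+\frac{|\partial_\xi\psi|}{\sqrt\psi}\Big)\quad\text{a.e. in }D. \tag{3}
$$

*(ii) If also $g\in C^{1,1}(\overline D)$ and $[f]_{1,1}<\infty$, then $u\in C^{1,1}_{\rm loc}(D)\cap C^{1,1/2}(\overline D)$ and (3) holds for $m=2$. Moreover, $u$ is the unique function in $C^{1,1}_{\rm loc}(D)\cap C(\overline D)$ that solves (1), with the equation holding almost everywhere.*

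*The constant $N$ depends only on $d,d_1,k,K_0,L,L_0,\mu,\nu$, on $\gamma$, and on $K(\lambda)$ for one $\lambda>0$ determined by the first eight quantities.*

### Previous results

Krylov introduced quasi-derivatives to prove such estimates for degenerate equations; see [5, 7]. For scalar linear equations, Zhou [9] obtained the gradient weight in (3) and the Hessian weight $|\xi|^2+|\partial_\xi\psi|^2/\psi$. His interior condition is of type (A4), with coefficient 1 in place of 3. He treated Bellman equations in [10].

For the system (1), the best result I know is Theorem 2.9 of Dai, Tang and Wu [1], and I know of no other proof of it. It gives $u\in C^{0,1}_{\rm loc}(D)\cap C(\overline D)$ in case (i), and unique solvability in $C^{1,1}_{\rm loc}(D)\cap C^{0,1}(\overline D)$ in case (ii). Its estimates are
$$
|\partial_\xi u|\le NE_1\Big(|\xi|+\frac{|\partial_\xi\psi|}{\psi^{3/4}}\Big),\qquad
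|\partial_\xi^2u|\le NE_2\Big(|\xi|^2+\frac{|\partial_\xi\psi|^2}{\psi^{7/4}}\Big). \tag{4}
$$
(In $E_2$ they use the $C^1$ norm of $g$, which on $D$ is equivalent to $|g|_{0,1}$.)

Our theorem contains theirs. Their hypotheses (H1)–(H3) give (A1), (H4)–(H7) give (A2), and (H9) is (A3). They assume (H10)$_p$ with $p=1$ in (i) and $p=2$ in (ii). After division by $2p$, it reads
$$
(4p-1)|\Sigma|^2+2\langle\xi,B\rangle\le-2\beta-\tfrac1{2p}+\tfrac12M|\sigma^*\xi|^2,
$$
where $r=\langle\rho(x),\xi\rangle$, and $0<-2\beta<\mu-2L_0^2$ by (H7). Either value of $p$ therefore gives (A4) with $\gamma=1/4$. Finally, (3) implies (4), because $\psi$ is bounded.

The dependence of $N$ on $\nu$ and $K(\lambda)$ is also present in [1]. There it is absorbed into $K_0$ at the start of the proofs of Lemmas 3.2 and 3.4. The appendix discusses this point.

### What is new

The main contribution is the proof. The argument in [1] uses first and second quasi-derivative processes, four barriers, moments up to order eight, and difference quotients of perturbed forward–backward SDEs. Its solvability statement also uses a theory of Sobolev solutions. We need none of these.

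Our key observation is Lemma 3. Near the boundary, the equation determines all of $(\nabla^mu)_\sigma$ from its tangential part, up to lower-order terms. One bounded auxiliary function then handles the boundary layer for both $m=1$ and $m=2$. Probability is used only to identify a limit with $Y_0$.

We also obtain the better exponents in (3), global $C^{1,1/2}$ regularity, a larger uniqueness class, and part (ii) under (H10)$_1$ alone.

Several ideas are borrowed. The general method is Bernstein's; see [8] for degenerate equations. Recovering normal derivatives from the equation at a noncharacteristic boundary is classical; see [4]. Working in the variables $(x,\xi)$ with the parameters $r,Q$ is Krylov's idea [5, 6, 7], and the operator $\widehat{\mathcal L}$ below is the frozen generator of a first quasi-derivative. The use of an overlapping boundary layer and interior region follows [5, 9].

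## 2. Preliminaries

In Sections 2–5 we prove (3) as an a priori estimate. We assume there that $\sigma,b,f,g$ are smooth, that $[f]_{1,1}<\infty$, and that $u\in C^4(D)\cap C^2(\overline D)$ solves (1).

Constants $C$ depend only on $d,d_1,k,K_0,L,L_0,\mu,\nu$. Constants $N$ may also depend on $\gamma$, on a number $\delta\in(0,\nu)$ fixed in Section 5, and on $K(\delta)$. **In particular, $C$ never depends on $\delta$.**

We use the identities
$$
\mathcal L|V|^2=|V_\sigma|^2+2\langle V,\mathcal LV\rangle,\qquad 
\mathcal L(\phi\chi)=\phi\mathcal L\chi+\chi\mathcal L\phi+\langle\phi_\sigma,\chi_\sigma\rangle .
$$
For open $\Omega\subset D$, $\phi\in C^2(\Omega)\cap C(\overline\Omega)$ and a constant $c\ge0$, we have the maximum principle
$$
\mathcal L\phi\ge-c\ \text{ in }\Omega\quad\Longrightarrow\quad\phi\le\max_{\partial\Omega}\phi+c\psi. \tag{5}
$$
Indeed, for $c'>c$ we have $\mathcal L(\phi-c'\psi)>0$, which excludes an interior maximum.

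By (A2) and Young's inequality,
$$
|z-z'|^2-2\langle y-y',f(x,y,z)-f(x,y',z')\rangle\ge\mu_0|y-y'|^2. \tag{6}
$$
Its infinitesimal form, with $f_y,f_z$ evaluated at any point, is
$$
|z|^2-2\langle y,f_yy+f_zz\rangle\ge\mu_0|y|^2\quad\text{for all }y,z. \tag{7}
$$
By (6), $\mathcal L|u|^2\ge\mu_0|u|^2-2A|u|\ge-A^2/\mu_0$. Hence (5) gives
$$
|u|\le CA. \tag{8}
$$

### Differentiating the equation

For $m=0,1,2$, define
$$
R_m=A+|(\nabla^mu)_\sigma|+\sum_{1\le i\le m}|\nabla^iu| .
$$
Set $\kappa_1=0$, $\kappa_2=[f]_{1,1}$, $q_0=0$, and $q_m=\kappa_m(1+R_{m-1}^2)$ for $m=1,2$. For every $S\ge0$ and $m=1,2$,
$$
\kappa_mS+(1+\kappa_mS)A^2\le E_m^2+E_mS. \tag{9}
$$

Let $|\xi|=1$, and let a prime denote $\partial_\xi$. The product rule gives
$$
\begin{aligned}
(\mathcal Lu)'&=\mathcal L(u')+\sum_j\nabla^2u[\sigma_j,\sigma_j']+\nabla u[b'],\\
(\mathcal Lu)''&=\mathcal L(u'')+\sum_j\big(2\nabla^3u[\xi,\sigma_j,\sigma_j']+\nabla^2u[\sigma_j',\sigma_j']\big)+2\nabla^2u[\xi,b']\\
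&\qquad+\sum_j\nabla^2u[\sigma_j,\sigma_j'']+\nabla u[b''],\\
(\nabla u[\sigma_j])'&=\nabla^2u[\xi,\sigma_j]+\nabla u[\sigma_j'],\\
(\nabla u[\sigma_j])''&=\nabla^3u[\xi,\xi,\sigma_j]+2\nabla^2u[\xi,\sigma_j']+\nabla u[\sigma_j''].
\end{aligned} \tag{10}
$$
In particular, $|\partial_\xi^m(u_\sigma)|\le CR_m$. The chain rule in (1) gives
$$
\big|\partial_\xi^m\mathcal Lu+f_y\,\partial_\xi^mu+f_z\,\partial_\xi^m(u_\sigma)\big|\le C(A+q_m),\qquad m=1,2. \tag{11}
$$
From (1), (8), (10), (11) and polarization, we obtain
$$
|\mathcal L\nabla^mu|\le C(R_m+q_m),\qquad m=0,1,2. \tag{12}
$$

### Boundary values

On $\{\psi\le\nu\}$ we have $|\nabla\psi|\ge1/C$. So the orthogonal projection $\Pi$ onto $(\nabla\psi)^\perp$ has $C^2$ norm at most $C$ there. Call vectors in its range *tangent*. For an $m$-linear form $T$, put $T^{\tan}=T[\Pi\,\cdot,\dots,\Pi\,\cdot]$.

**Lemma 1.** *On $\partial D$ we have $|(\nabla^mu)^{\tan}|\le CE_m$ for $m=1,2$.*

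*Proof.* The function $v=u-g$ vanishes on $\partial D$, which proves the case $m=1$.

Next, $|v|\le CE_2$ and $|\mathcal Lv|\le C(|v_\sigma|+E_2)$. So for each unit vector $e\in\mathbb R^k$,
$$
\mathcal L\big(|v|^2+E_2\langle e,v\rangle\big)\ge|v_\sigma|^2-CE_2(|v_\sigma|+E_2)\ge-CE_2^2 .
$$
By (5), $|v|\le CE_2\psi$. At a boundary point, therefore, $\nabla v=c\otimes\nabla\psi$ with $c\in\mathbb R^k$ and $|c|\le CE_2$. Differentiating $v=0$ and $\psi=0$ twice along curves in $\partial D$ gives $(\nabla^2v)^{\tan}=c\otimes(\nabla^2\psi)^{\tan}$. ∎

## 3. The interior

**Lemma 2.** *Let $m\in\{1,2\}$, and suppose that $|\nabla^{m-1}u|\le NA$ on $\overline{D_\delta}$. Then*
$$
\max_{\overline{D_\delta}}|\nabla^mu|\le C\max_{\psi=\delta}|\nabla^mu|+NE_m .
$$

*Proof.* Write $R=R_{m-1}$ and $h=|\nabla^{m-1}u|^2$. By the hypothesis and (12), on $\overline{D_\delta}$ we have
$$
h\le NA^2,\qquad|h_\sigma|\le NAR,\qquad\mathcal Lh\ge\tfrac14R^2-NA^2. \tag{13}
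$$
Let $w(x,\xi)=\partial_\xi^mu(x)$, and let $S$ be the maximum of $|w|$ on $\overline{D_\delta}\times\mathbb S^{d-1}$. Let $\Lambda>0$ be a constant chosen below. Let $|w|^2+\Lambda h$ attain its maximum $\Theta$ over the same set at $(x_0,\xi_0)$. Then
$$
S^2\le|w(x_0,\xi_0)|^2+N\Lambda A^2. \tag{14}
$$

Suppose that $x_0\in D_\delta$. By homogeneity,
$$
\Phi=|w|^2+(\Lambda h-\Theta)|\xi|^{2m}
$$
is nonpositive on $D_\delta\times\mathbb R^d$, and it vanishes at $(x_0,\xi_0)$. Freeze $\sigma,b$ and the quantities in (A4) at this point, and define the constant-coefficient operators
$$
\Gamma_j=\sigma_j\cdot\nabla_x+\Sigma_j\cdot\nabla_\xi,\qquad
\widehat{\mathcal L}=\tfrac12\sum_j\Gamma_j^2+b\cdot\nabla_x+B\cdot\nabla_\xi .
$$
All expressions below are evaluated at $(x_0,\xi_0)$, and $O(R)$ denotes a quantity of norm at most $NR$. We have
$$
\widehat{\mathcal L}w=
\begin{cases}
\mathcal L(u')+\sum_j\nabla^2u[\sigma_j,\Sigma_j]+\nabla u[B],&m=1,\\[2pt]
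\mathcal L(u'')+\sum_j\big(2\nabla^3u[\xi,\sigma_j,\Sigma_j]+\nabla^2u[\Sigma_j,\Sigma_j]\big)+2\nabla^2u[\xi,B],&m=2.
\end{cases}
$$
Insert the definitions of $\Sigma$ and $B$, and compare with (10).

- In the terms linear in $(\Sigma,B)$, the contribution of $Q$ vanishes, since $Q$ is skew and $\nabla^{m+1}u$ is symmetric.
- In the same terms, the contribution of $r$ is $2mr\,\mathcal L\partial_\xi^{m-1}u$. This is $O(R)$ by (12).
- For $m=2$, each remaining difference contains $\nabla u$, or $\nabla^2u$ with a column of $\sigma$ as an argument. So it is $O(R)$.

Thus $\widehat{\mathcal L}w=\partial_\xi^m\mathcal Lu+O(R)$. Similarly, the last two lines of (10) give $\Gamma w=\partial_\xi^m(u_\sigma)+O(R)$. By (11) and (7),
$$
\widehat{\mathcal L}|w|^2=|\Gamma w|^2+2\langle w,\widehat{\mathcal L}w\rangle\ge\mu_0|w|^2-N|w|(R+q_m).
$$
By (A4),
$$
\widehat{\mathcal L}|\xi|^{2m}\le m\big((2m-1)|\Sigma|^2+2\langle\xi,B\rangle\big)\le\mu_0-\gamma+N|\sigma^*\xi|^2 .
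$$
The condition $\sigma_j\cdot\nabla_\xi\Phi=0$ reads $|w|^2\langle\xi,\sigma_j\rangle=\langle w,\nabla(\partial_\xi^{m-1}u)[\sigma_j]\rangle$. Hence $|w|\,|\sigma^*\xi|\le R$.

Combining these facts with (13) and $|w|\le S$, we get
$$
\begin{aligned}
0\ge\widehat{\mathcal L}\Phi
&\ge\gamma|w|^2-N|w|(R+q_m)-NR^2+\Lambda\big(\tfrac14R^2-NAR-NA^2\big)\\
&\ge\tfrac\gamma2|w|^2+\big(\tfrac18\Lambda-N_1(1+\kappa_mS)\big)R^2-N_1(\kappa_mS+\Lambda A^2).
\end{aligned}
$$
Here $N_1$ is independent of $\Lambda$ and of the maximum point. Choose $\Lambda=8N_1(1+\kappa_mS)$. Then (9) gives $|w(x_0,\xi_0)|^2\le N(E_m^2+E_mS)$.

If $x_0\notin D_\delta$, then $\psi(x_0)=\delta$. In both cases, (14) and (9) give
$$
S^2\le\max_{\psi=\delta}|\nabla^mu|^2+N(E_m^2+E_mS).
$$
Young's inequality and polarization finish the proof. ∎

## 4. The boundary layer

Fix $m\in\{1,2\}$, and write $T=\nabla^mu$ and $U=T^{\tan}$.

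**Lemma 3.** *On $\{0<\psi\le\nu\}$,*
$$
|T|\le C(|U|+R_{m-1}),\qquad R_m\le C(|U_\sigma|+|U|+R_{m-1}).
$$

*Proof.* Put $p=\psi_\sigma$ and $\zeta=|p|^{-2}\sum_jp_j\sigma_j$. By (A3), $\zeta$ is a combination of the $\sigma_j$ with bounded coefficients. Also $\nabla\psi[\zeta]=1$. So every vector can be written as
$$
v=\nabla\psi[v]\,\zeta+t,\qquad t\text{ tangent},\quad|t|\le C|v| .
$$
Decomposing each argument of $T$ in this way proves the first inequality.

For the second we use the following fact.

> Let $H$ be a symmetric bilinear form with values in $\mathbb R^k$. Suppose that $|\sum_jH[\sigma_j,\sigma_j]|\le\alpha$, and that $|H[\sigma_j,t]|\le\alpha|t|$ for all $j$ and all tangent $t$. Then $|H[\sigma_j,v]|\le C\alpha|v|$ for all $j$ and all $v$.

To prove it, note that $|H[\zeta,t]|\le C\alpha|t|$ for tangent $t$. Write $\sigma_j=p_j\zeta+t_j$ with $t_j$ tangent. Then, with errors at most $C\alpha$,
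$$
H[\sigma_j,\zeta]=p_jH[\zeta,\zeta]+O(\alpha),\qquad
\sum_jH[\sigma_j,\sigma_j]=|p|^2H[\zeta,\zeta]+O(\alpha).
$$
The second relation bounds $H[\zeta,\zeta]$, and the first then bounds $H[\sigma_j,\zeta]$. This proves the fact.

Now take $\alpha=C(|U_\sigma|+|T|+R_{m-1})$. The product rule gives $|(\nabla T[\sigma_j])^{\tan}|\le\alpha$. By (12),
$$
\sum_j\nabla^2(\nabla^{m-1}u)[\sigma_j,\sigma_j]=2\mathcal L\nabla^{m-1}u-2\nabla(\nabla^{m-1}u)[b]
$$
also has norm at most $\alpha$.

For $m=1$, apply the fact to $\nabla^2u$. For $m=2$, apply it first to $\nabla^3u[\cdot,\cdot,t]$ with $t$ a unit tangent vector. Then apply it, with $C\alpha$ in place of $\alpha$, to $\nabla^3u[\cdot,\cdot,v]$ with $v$ any unit vector. In both cases $|T_\sigma|\le C\alpha$. Since $R_m\le|T_\sigma|+|T|+R_{m-1}$, the second inequality follows from the first. ∎

**Lemma 4.** *There is $\varepsilon\in(0,\nu/2)$, depending only on the same quantities as $C$, with the following property. For $0<\delta<\varepsilon$, put*
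$$
s=\psi+\delta,\qquad G_m=s^{-\varepsilon}\Big(|U|^2+\varepsilon^2\,\frac\psi s\,|T|^2\Big).
$$
*Then in $\Omega=\{x\in D:\psi<\varepsilon\}$,*
$$
\mathcal LG_m\ge C^{-1}R_m^2-NR_{m-1}^2-Nq_m\sqrt{G_m}. \tag{15}
$$

*Proof.* In this proof $C$ is independent of $\varepsilon$. Note that $s\le2\varepsilon<1$ in $\Omega$. Put
$$
P=|U_\sigma|,\qquad I=|U|/s,\qquad J=R_{m-1}/s .
$$
Then $|U|\le2\varepsilon I$, and Lemma 3 gives
$$
|T|/s\le C(I+J),\qquad R_m\le C(P+\varepsilon I+J). \tag{16}
$$
By (12) and the product rule, $|\mathcal LU|+|\mathcal LT|\le C(R_m+q_m)$. For any weight $\omega\ge0$,
$$
\mathcal L(\omega|V|^2)\ge\omega|V_\sigma|^2+|V|^2\mathcal L\omega-2|\omega_\sigma||V||V_\sigma|-2\omega|V||\mathcal LV| .
$$

First take $\omega=s^{-\varepsilon}$. Since $\mathcal L\psi\le0$ and $|\psi_\sigma|\ge\nu$, we have $\mathcal L\omega\ge\frac12\nu^2\varepsilon s^{-\varepsilon-2}$. Also $|\omega_\sigma|\le C\varepsilon s^{-\varepsilon-1}$. Hence
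$$
s^\varepsilon\mathcal L(s^{-\varepsilon}|U|^2)\ge P^2+\tfrac12\nu^2\varepsilon I^2-C\varepsilon I(P+R_m)-C|U|q_m .
$$
Next take $\omega=\psi s^{-1-\varepsilon}$. Then $|\nabla^i\omega|\le Cs^{-\varepsilon-i}$ for $i=0,1,2$, so
$$
s^\varepsilon\mathcal L(\psi s^{-1-\varepsilon}|T|^2)\ge-C\Big(\frac{|T|^2}{s^2}+R_m^2\Big)-C\frac\psi s|T|q_m .
$$
Add $\varepsilon^2$ times the second inequality to the first. By (16) and Young's inequality,
$$
s^\varepsilon\mathcal LG_m\ge\big(\tfrac12-C\varepsilon^2\big)P^2+\big(\tfrac12\nu^2\varepsilon-C\varepsilon^2\big)I^2-CJ^2-Cq_m\sqrt{G_m}.
$$
Fix $\varepsilon$ so small that the first two terms sum to at least $\frac14(P^2+\varepsilon^2I^2)$. By (16), this is at least $C^{-1}R_m^2-CJ^2$. Since $1\le s^{-\varepsilon}\le N$ and $J\le R_{m-1}/\delta$, inequality (15) follows. ∎

## 5. The a priori estimate

**Proposition 5.** *In the smooth setting of Section 2, estimate (3) holds for $m=1,2$.*

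*Proof.* Fix $\varepsilon$ and $\Omega$ as in Lemma 4. We run the same argument first for $m=1$ and then for $m=2$. It needs two inputs. One is the hypothesis of Lemma 2. The other is a function $F_{m-1}\in C^2(\Omega)\cap C(\overline\Omega)$ with
$$
|F_{m-1}|\le NA^2,\qquad\mathcal LF_{m-1}\ge R_{m-1}^2. \tag{17}
$$
For $m=1$, both follow from (8) and (12), with $F_0=4|u|^2-CA^2\psi$.

Let $S^2=\max_{\overline\Omega}G_m$. By (15) and (17),
$$
\mathcal L\big(G_m+N(1+\kappa_mS)F_{m-1}\big)\ge-N\kappa_mS .
$$
So (5) and (9) give
$$
S^2\le\max_{\partial\Omega}G_m+N(E_m^2+E_mS). \tag{18}
$$

On $\partial D$, Lemma 1 gives $G_m=\delta^{-\varepsilon}|U|^2\le NE_m^2$. On the other part $\{\psi=\varepsilon\}$ of $\partial\Omega$, Lemma 2 gives
$$
G_m\le C|T|^2\le C\max_{\psi=\delta}|T|^2+NE_m^2\le C\delta^\varepsilon S^2+NE_m^2 .
$$
The last step uses $G_m\ge\frac12\varepsilon^2(2\delta)^{-\varepsilon}|T|^2$ on $\{\psi=\delta\}$.

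Since $C$ is independent of $\delta$, we can fix $\delta\in(0,\varepsilon)$ with $C\delta^\varepsilon\le\frac12$ for both values of $m$. Then (18) gives $S\le NE_m$. Using Lemma 2 once more, we obtain
$$
|U|+\sqrt\psi\,|T|\le NE_m\ \text{ in }\Omega,\qquad|T|\le NE_m\ \text{ in }\overline{D_\delta}.
$$
This proves (3), because $|\xi-\Pi\xi|\le C|\partial_\xi\psi|$ in $\Omega$.

Finally, the case $m=1$ supplies both inputs for $m=2$. It gives $|\nabla u|\le NA$ on $\overline{D_\delta}$ and $G_1\le NA^2$ in $\Omega$. Since $q_1=0$, (15) shows that $F_1=C(G_1+NF_0)$ satisfies (17). ∎

## 6. Proof of the theorem

### Step 1. Smooth nondegenerate problems

Suppose that the data are smooth on $\overline D$ and that $\mathcal L$ is uniformly elliptic. We recall the standard proof that (1) has a solution in $C^\infty(D)\cap C^2(\overline D)$. It uses three facts from [3].

- The linear Dirichlet problem with right side in $C^{0,1/2}(\overline D)$ and smooth boundary data has a unique solution in $C^{2,1/2}(\overline D)$, which depends continuously on the right side. In the interior, the solution has two more Hölder derivatives than the right side (Theorems 6.6, 6.14, 6.17).
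- If $v=0$ on $\partial D$ and $1<p<\infty$, then $\|v\|_{W^{2,p}}\le c(\|\mathcal Lv\|_p+\|v\|_p)$ (Theorem 9.13).
- A continuous compact map $\mathcal T$ of a Banach space into itself has a fixed point if the solutions of $v=t\mathcal Tv$, $0\le t\le1$, form a bounded set (Theorem 11.3).

For $v\in C^{1,1/2}(\overline D;\mathbb R^k)$, let $\mathcal Tv$ solve $\mathcal L(\mathcal Tv)=-f(x,v,v_\sigma)$ with boundary value $g$. This map is continuous and compact. If $v=t\mathcal Tv$, then by (6)
$$
\mathcal L|v|^2\ge t\big(|v_\sigma|^2-2\langle v,f(x,v,v_\sigma)\rangle\big)\ge-A^2/\mu_0 .
$$
So $|v|\le CA$. Since $f$ has linear growth, the $W^{2,p}$ estimate for $v-tg$ and interpolation bound $v$ in $W^{2,2d}\subset C^{1,1/2}$. Hence $\mathcal T$ has a fixed point, and it has the stated regularity.

### Step 2. Approximation

Return to the hypotheses of the theorem. For small $\eta>0$, we work on $D_\eta$ with defining function $2(\psi-\eta)$.

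Mollify $f$ and $g$ in all their variables, at a radius less than $\eta/K_0\le\operatorname{dist}(D_\eta,\partial D)$. The resulting $f^\eta,g^\eta$ satisfy (A2) with the same $L,L_0,\mu$, and they differ from $f,g$ uniformly by $O(\eta)$. Their quantities $E_1^\eta$ and $E_2^\eta$ are both finite. As $\eta\to0$, we have $\limsup E_1^\eta\le E_1$, and in case (ii) also $\limsup E_2^\eta\le E_2$.

Next mollify $\sigma,b$ at a smaller radius $\theta$. Use the coefficients
$$
\tilde\sigma=(\sigma^\theta,\ \theta\,\mathrm{Id}_d),\qquad\tilde b=b^\theta,
$$
and let $f^\eta$ ignore the $d$ new columns of $z$. Keep $r$ and $M$, and extend $Q$ by zeros.

As $\theta\to0$, we have $\tilde\sigma\to(\sigma,0)$ and $\tilde b\to b$ in $C^2(\overline{D_\eta})$. Also $r,M,Q$ are bounded on $\overline{D_\eta}$. So for small $\theta$ the new problem satisfies (A1)–(A4) with constants $3K_0$, $\nu$, $\gamma/2$ and $K(\lambda/2)$. These do not depend on $\eta$ or $\theta$.

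Step 1 gives a solution $u_\eta$, and Proposition 5 applies to it. In particular, for fixed $\eta$, its first and second derivatives are bounded on $D_{2\eta}$ uniformly in $\theta$. We can therefore choose $\theta=\theta(\eta)$ so small that, for the original $\mathcal L,\sigma,f$,
$$
e_\eta:=\sup_{D_{2\eta}}\big|\mathcal Lu_\eta+f(x,u_\eta,(u_\eta)_\sigma)\big|\longrightarrow0\quad\text{as }\eta\to0. \tag{19}
$$

The $u_\eta$ are uniformly bounded, by (8). Also $|\nabla u_\eta|\le N(A+1)(\psi-\eta)^{-1/2}$. Integrating this along the flow of $-\nabla\psi/|\nabla\psi|^2$ up to $\partial D_\eta$ gives
$$
|u_\eta-g|\le N(A+1)\sqrt\psi\quad\text{on }\{\eta\le\psi\le\nu\}. \tag{20}
$$

### Step 3. The limit is $Y_0$

Fix $x\in D$. For small $\eta$, let $\tau_\eta$ be the exit time of $X$ from $D_{2\eta}$, so that $\tau_\eta\uparrow\tau$ as $\eta\downarrow0$. Put $\Delta_t=u_\eta(X_t)-Y_t$.

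By (2) and Doob's inequality, $\mathbb E\sup_{s\le t\wedge\tau}|Y_s|^2<\infty$ for each $t$. Itô's formula, (6) and (19) give
$$
|u_\eta(x)-Y_0|^2\le\mathbb E\big[e^{-\mu_0(t\wedge\tau_\eta)}|\Delta_{t\wedge\tau_\eta}|^2\big]+2e_\eta\,\mathbb E\int_0^{\tau_\eta}e^{-\mu_0s}|\Delta_s|\,ds .
$$
The last term tends to zero by (2) and (19). On $\{\tau\le t\}$, (20) gives $\Delta_{\tau_\eta}\to g(X_\tau)-Y_\tau=0$. With $c=\sup_\eta\sup|u_\eta|$, the reverse Fatou lemma yields
$$
\limsup_{\eta\to0}|u_\eta(x)-Y_0|^2\le\mathbb E\big[e^{-\mu_0t}(c+|Y_t|)^2\mathbf 1_{t<\tau}\big].
$$
By (2), the right side is integrable over $t\in(0,\infty)$, so its infimum is zero. Thus $u_\eta\to u$ pointwise in $D$.

### Step 4. Regularity

By Proposition 5, the convergence is locally uniform, and $\nabla u_\eta\to\nabla u$ weak-$*$ in $L^\infty_{\rm loc}$. So (3) holds for $m=1$. By (20), $u\in C(\overline D)$. This proves (i).

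In case (ii), Proposition 5 also gives convergence in $C^1_{\rm loc}$, and weak-$*$ convergence of the Hessians in $L^\infty_{\rm loc}$. So $u\in C^{1,1}_{\rm loc}(D)$ and (3) holds for $m=2$. By (19), $u$ solves (1) almost everywhere.

In particular, $|\nabla^2u|\le c\operatorname{dist}(\cdot,\partial D)^{-1/2}$ for some constant $c$. This gives $u\in C^{1,1/2}(\overline D)$ by the usual Hardy–Littlewood argument. Take two points near $\partial D$ at a small distance $\ell$ from each other. Translate both by a large fixed multiple of $\ell$ along the inward normal at a nearby boundary point, and join the translates. On each of the three segments, $\nabla u$ varies by $O(\sqrt\ell)$.

### Step 5. Uniqueness

Let $v\in C^{1,1}_{\rm loc}(D)\cap C(\overline D)$ be another solution, and put $\phi=|u-v|^2$. By (6), $\mathcal L\phi\ge0$ almost everywhere.

The coefficients of $\mathcal L$ are continuous, and $\nabla\phi,\nabla^2\phi$ are locally bounded. So the mollifications $\phi^\theta$ satisfy $\mathcal L\phi^\theta-(\mathcal L\phi)^\theta\to0$ uniformly on each $D_\eta$. Apply (5) to $\phi^\theta$ and let $\theta\to0$. This gives $\phi\le\max_{\partial D_\eta}\phi$ in $D_\eta$. Letting $\eta\to0$ gives $\phi=0$. ∎

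## Appendix. The dependence of the constant

These remarks are not used in the proof. They complete the comparison with [1].

**The number $\nu$** can be chosen in terms of $K_0$, the dimensions and $\min_{\partial D}|\psi_\sigma|$. In [1], this minimum is made at least 1 by rescaling $\psi$.

To see this, let $0<\ell\le\min(1,\operatorname{dist}(x,\partial D))$. Taylor's formula and $\psi\ge0$ give, at $x$,
$$
|\nabla\psi|\le\psi/\ell+c\ell,\qquad\nabla^2\psi\ge-(2\psi/\ell^2+c\ell)\,\mathrm{Id},
$$
where $c$ depends only on $K_0$ and the dimensions. Hence $1\le-\mathcal L\psi\le c(\psi/\ell^2+\ell)$. So points where $\psi$ is small are quantitatively close to $\partial D$. The claim follows because $\psi_\sigma$ has bounded gradient.

**The dependence on $K(\lambda)$** cannot be removed, so the enlargement of $K_0$ made in [1] is necessary. Take the unit disc, $\psi=1-|x|^2$, $k=1$, $f=-y$ and $g=x_2$. For $0<t<1$, let $\sigma$ have columns $e_1,x_2e_2,te_2$, and let $b=14x_2e_2$. Then
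$$
\mathcal L=\tfrac12\partial_1^2+\tfrac12(x_2^2+t^2)\partial_2^2+14x_2\partial_2 .
$$
All hypotheses of [1] hold with constants independent of $t$, except that $M$ is of order $t^{-2}$.

The solution $u$ is odd in $x_2$, and $u\ge x_2$ in the upper half-disc by comparison. On $[-\frac12,\frac12]\times[0,\frac12]$, the function $v=x_2(x_2^2+t^2)^{-1/4}\cos\pi x_1$ satisfies
$$
\mathcal Lv-v\ge\big(-\tfrac{\pi^2}2-\tfrac34+7-1\big)v\ge0,
$$
and $v\le2u$ on the boundary of this rectangle. Therefore $\partial_2u(0)\ge\frac12t^{-1/2}$, which is unbounded as $t\to0$.

## References

1. J. Dai, S. Tang and B. Wu, *Interior gradient and Hessian estimates for the Dirichlet problem of semi-linear degenerate elliptic systems: a probabilistic approach*, arXiv:1807.11769.
2. R. W. R. Darling and É. Pardoux, *Backwards SDE with random terminal time and applications to semilinear elliptic PDE*, Ann. Probab. 25 (1997), 1135–1159.
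3. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
4. J. J. Kohn and L. Nirenberg, *Degenerate elliptic-parabolic equations of second order*, Comm. Pure Appl. Math. 20 (1967), 797–872.
5. N. V. Krylov, *Smoothness of the value function for a controlled diffusion process in a domain*, Math. USSR-Izv. 34 (1990), 65–95.
6. N. V. Krylov, *Barriers for derivatives of solutions of nonlinear elliptic equations on a surface in Euclidean space*, Comm. Partial Differential Equations 19 (1994), 1909–1944.
7. N. V. Krylov, *Quasiderivatives and interior smoothness of harmonic functions associated with degenerate diffusion processes*, Electron. J. Probab. 9 (2004), 615–633.
8. O. A. Oleinik and E. V. Radkevich, *Second Order Equations with Nonnegative Characteristic Form*, Plenum Press, 1973.
9. W. Zhou, *Quasiderivative method for derivative estimates of solutions to degenerate elliptic equations*, arXiv:1112.5689.
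10. W. Zhou, *A probabilistic approach to interior regularity of fully nonlinear degenerate elliptic equations in smooth domains*, arXiv:1112.5692.
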